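\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\def\NN{{\mathbb{N}}}
\def\CC{{\mathbb{C}}}
\def\UU{{\mathcal{U}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Automatic continuity and structure of $M$-norms]{Automatic continuity and structure of $M$-norms on arbitrary C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We prove that every complete $M$-norm on a C$^*$-algebra is equivalent to the
C$^*$-norm, as conjectured by Oikhberg, Peralta and Ram{\'\i}rez, and we determine all these
norms. The companion conjecture for semi-$M$-norms is false, but it becomes true under any
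uniform improvement of the triangle inequality on orthogonal pairs.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and preliminaries}

Let $A$ be a C$^*$-algebra. We write $a\perp b$, and call $a,b\in A$ \emph{orthogonal}, when
$ab^*=b^*a=0$. A seminorm $p$ on the vector space $A$ is an \emph{$M$-seminorm} if
$$p(a+b)=\max\{p(a),p(b)\}\quad\hbox{whenever } a\perp b,$$
and a \emph{semi-$M$-seminorm} if only the inequality $\geq$ is required. When $p$ is a norm we
speak of $M$-norms and semi-$M$-norms. Neither continuity nor submultiplicativity is assumed. The
C$^*$-norm is an $M$-norm, and the subject of this paper is the extent to which this single
identity determines it.\smallskip

The question comes from the theory of \emph{orthogonality preserving} maps, that is, linear maps
$T:A\to B$ between C$^*$-algebras such that $a\perp b$ implies $T(a)\perp T(b)$. The bounded ones
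were described by W. Arendt \cite{Arendt} for abelian algebras, by M. Wolff \cite{Wol} for maps
commuting with the involution, and by M. Burgos, F.J. Fern\'andez-Polo, J.J. Garc\'es,
J. Mart{\'\i}nez and A.M. Peralta \cite{BFGMP} in general.\smallskip

K. Jarosz \cite{Jar} showed that unbounded orthogonality preserving functionals exist on every
infinite-dimensional $C(K)$, whereas orthogonality preserving bijections between such spaces are
continuous. Burgos, Garc\'es and Peralta \cite{BGP} obtained the continuity of linear surjections
which preserve orthogonality in both directions, when the two algebras are compact or are von
Neumann algebras. Related results for W$^*$- and AW$^*$-algebras can be found in \cite{LTW} and
\cite{LCLW}.\smallskip

If $T$ is an orthogonality preserving bijection, then $a\mapsto\|T(a)\|$ is a complete $M$-norm.
T. Oikhberg, A.M. Peralta and M. Ram{\'\i}rez realised that the algebraic structure of the range
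can be forgotten altogether in the cases treated in \cite{BGP}. Their result is the closest
predecessor of ours.

\begin{theorem}\label{t OPR}\cite{OPR} If $A$ is a von Neumann algebra or a compact
C$^*$-algebra, then every complete semi-$M$-norm on $A$ is equivalent to the
C$^*$-norm.$\hfill\Box$
\end{theorem}

They conjectured that every complete $M$-norm, and more generally every complete semi-$M$-norm, on
an arbitrary C$^*$-algebra is equivalent to the C$^*$-norm. Analogous questions for
non-commutative $L_p$-spaces were subsequently studied in \cite{OPP} and \cite{OP}. The algebras
in Theorem \ref{t OPR} have an abundance of projections. The difficulty in general is that a given
element may admit no non-trivial orthogonal decomposition at all.\smallskip

We settle both conjectures. For constants $\alpha,\beta>0$, consider the following conditions on a
seminorm $p$, required for all pairs $a\perp b$:
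\begin{align}
\alpha\max\{p(a),p(b)\}&\leq p(a+b),\tag{$L_\alpha$}\\
p(a+b)&\leq\beta\max\{p(a),p(b)\}.\tag{$U_\beta$}
\end{align}
Thus $M$-norms correspond to $\alpha=\beta=1$. Semi-$M$-norms correspond to $\alpha=1$ and
$\beta=2$, since $(U_2)$ follows from the triangle inequality.\smallskip

In Section 2 we show that a complete norm satisfying $(L_\alpha)$ and $(U_\beta)$ with
$\beta<2\alpha$ is equivalent to the C$^*$-norm, on every C$^*$-algebra (Theorem \ref{t main}).
The constant $2$ is sharp, because $C[0,1]$ carries a discontinuous complete semi-$M$-norm
(Proposition \ref{p counterexample}). On algebras of real rank zero $(L_\alpha)$ alone is
enough, which contains Theorem \ref{t OPR}. As an application, linear bijections between
C$^*$-algebras which preserve orthogonality only approximately are continuous. In Section 3 we
prove that the complete $M$-norms are exactly the norms
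$$p(x)=\sup_{s>0}\ s\,\|x+J_s\|,$$
where $(J_s)$ is an increasing family of closed ideals going from $\{0\}$ to $A$ (Corollary
\ref{c complete}). In Section 4 we remove completeness for unital algebras without characters. In
particular, on a simple unital C$^*$-algebra the only $M$-norms are the positive multiples of the
C$^*$-norm.

\subsection{Preliminary results}

All spaces are complex. Unless we say otherwise, topological terms refer to the C$^*$-norm. The
symbol $1$ stands for the unit of $A^{**}$, and $\{k\}^\perp=\{a\in A: a\perp k\}$, which is a
closed subspace. For a linear functional $\varphi$ we write $|\varphi|\leq p$ when
$|\varphi(a)|\leq p(a)$ for all $a$. The space of compactly supported continuous functions on $U$
is denoted by $C_c(U)$.\smallskip

Let $x=v|x|$ be the polar decomposition in $A^{**}$ of an element $x\in A$, and let
$A_x=\overline{|x|A|x|}$ be the hereditary C$^*$-subalgebra generated by $|x|$. For $b\in A_x$,
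the elements $vb$ and $vbv^*$ lie in $A$. The map $b\mapsto vb$ is an orthogonality preserving
isometry, and $b\mapsto vbv^*$ is a $^*$-isomorphism of $A_x$ onto $A_{x^*}$. We also use the
following standard results.
\begin{enumerate}[{\rm (F1)}]
\item If $x^*x\leq d$, then $x=ad^{1/4}$ for some $a\in A$ with $\|a\|\leq\|d\|^{1/4}$
\cite[Proposition 1.4.5]{Ped}.
\item In a unital C$^*$-algebra, every element of norm less than one is a convex combination of
unitaries \cite{KadPed}.
\item A continuous functional $\varphi$ with $\varphi(b)=\|\varphi\|$ for some positive
contraction $b$ is positive \cite[Lemma III.3.2]{Tak}.
\item If $\pi$ is an irreducible representation and $H_0$ is a finite-dimensional subspace of its
Hilbert space, then every self-adjoint operator on $H_0$ is the restriction of $\pi(h)$ for some
$h=h^*\in A$ (Kadison's transitivity theorem, \cite[Theorem 2.7.5]{Ped}).
\end{enumerate}

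The first lemma is the usual gliding hump. This type of argument goes back to Bade and Curtis
\cite{BaCu}, and it is also used in \cite{BGP} and \cite{OPR}.

\begin{lemma}\label{l hump} Let $p$ be a seminorm on $A$ satisfying $(L_\alpha)$. Then $p$ is
bounded on every sequence $(x_n)$ of mutually orthogonal contractions.
\end{lemma}

\begin{proof} Otherwise we may pass to a subsequence with $p(x_n)\geq 4^n$. Put
$x=\sum_n 2^{-n}x_n$. As $2^{-n}x_n\perp x-2^{-n}x_n$, we get $\alpha 2^n\leq p(x)$ for all $n$,
which is absurd.
\end{proof}

\begin{lemma}\label{l HB} Let $p$ be a seminorm on $A$ satisfying $(L_\alpha)$, and let $k\in A$.
There is a linear functional $\varphi$ on $A$ which vanishes on $\{k\}^\perp$ and satisfies
$|\varphi|\leq p$ and $\varphi(k)=\alpha p(k)$.
\end{lemma}

\begin{proof} By $(L_\alpha)$, the functional $\lambda k+b\mapsto\lambda\alpha p(k)$ on
$\CC k+\{k\}^\perp$ is dominated by $p$. Apply the Hahn--Banach theorem.
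\end{proof}

The next lemma is our substitute for spectral projections. A function need not be close in norm to
an orthogonal sum, but it is close to one in the mean with respect to any given measure.

\begin{lemma}\label{l measure} Let $U$ be a locally compact Hausdorff space, let $q$ be a
continuous seminorm on $C_0(U)$ satisfying $(U_\beta)$, and put
$$\gamma=\sup\{q(g): g\in C_c(U),\ 0\leq g\leq 1\}.$$
Let $\mu$ be a regular complex measure with $|\int f\,d\mu|\leq q(f)$ for all $f\in C_0(U)$, and
let $\nu=\nu^+-\nu^-$ be the Jordan decomposition of $\nu=\re\mu$. Then, for every $h\in C_c(U)$
with $0\leq h\leq1$,
$$\nu^-(U)\leq\beta\gamma-\int h\,d\nu.$$
\end{lemma}

\begin{proof} Given $\delta>0$, there are disjoint compact sets $K_+$ and $K_-$ with
$\nu^{\mp}(K_\pm)=0$ and $\nu^\pm(U\setminus K_\pm)<\delta$. Choose $g_\pm\in C_c(U)$ with disjoint
supports, $0\leq g_\pm\leq1$, and $g_\pm=1$ on $K_\pm$. Then
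$$\nu^+(U)+\nu^-(U)-4\delta\leq\int(g_+-g_-)\,d\nu\leq q(g_+-g_-)\leq\beta\gamma.$$
Let $\delta\to0$ and use $\int h\,d\nu\leq\nu^+(U)$.
\end{proof}

\section{Complete $M$-norms on general C$^*$-algebras}

We shall separate the points of $A$ by functionals which are continuous for both norms. The
candidates are provided by Lemma \ref{l HB}. Two lemmas will be used to show that suitable
candidates are continuous. The first one deals with the compact operators $K(H)$ on a Hilbert
space (compare \cite{OPR}). We write $\xi\eta^*$ for the operator
$\zeta\mapsto\langle\zeta,\eta\rangle\xi$.

\begin{lemma}\label{l rank one} A seminorm $p$ on $K(H)$ satisfying $(L_\alpha)$ is bounded on the
set of contractions of rank one.
\end{lemma}

\begin{proof} We may suppose that $H$ is infinite-dimensional. There is a non-zero
finite-dimensional subspace $H_0$ such that $p(\xi'\eta'^*)$ stays bounded as $\xi',\eta'$ run over
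the unit vectors of $H_0^\perp$. Indeed, otherwise we could build inductively a sequence of
mutually orthogonal contractions of rank one contradicting Lemma \ref{l hump}. Choose $C$ such
that $p(\xi\eta^*)\leq C$ and $p(\xi'\eta'^*)\leq C$ for all unit vectors $\xi,\eta\in H_0$ and
$\xi',\eta'\in H_0^\perp$.\smallskip

For such vectors and $|\lambda|=1$, let $w_\lambda=\frac12(\xi+\lambda\xi')(\eta+\lambda\eta')^*$.
Then $w_\lambda\perp w_{-\lambda}$ and $w_\lambda+w_{-\lambda}=\xi\eta^*+\xi'\eta'^*$, so
$p(w_\lambda)\leq2C/\alpha$. Since
$$2\,\xi\eta'^*=\sum_{\lambda^4=1}\lambda w_\lambda\quad\hbox{and}\quad
2\,\xi'\eta^*=\sum_{\lambda^4=1}\overline\lambda w_\lambda,$$
both $p(\xi\eta'^*)$ and $p(\xi'\eta^*)$ are at most $4C/\alpha$. Every contraction of rank one is
a linear combination of four operators of the types considered, with coefficients of modulus at
most one.
\end{proof}

\begin{lemma}\label{l one continuous} Let $p$ be a seminorm on $A$ satisfying $(L_\alpha)$. Let
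$(B_n)$ and $(B_n')$ be sequences of C$^*$-subalgebras of $A$ with $B_nB_m=B_n'B_m'=\{0\}$ for
$n\neq m$, and let $E_{nm}$ be the closed linear span of $B_n'AB_m$.
\begin{enumerate}[{\rm $a)$}]
\item There is $N\in\NN$ such that $p$ is continuous on $E_{nm}$ whenever $n,m\geq N$.
\item Let $N$ be as in $a)$. Suppose that for each $n\geq N$ we are given $k_n\in A$, positive
contractions $e_n\in B_n$ and $e_n'\in B_n'$ with $e_n'k_n=k_n=k_ne_n$, and a linear functional
$\varphi_n$ with $|\varphi_n|\leq p$ which vanishes on $\{k_n\}^\perp$. Then at least one
$\varphi_n$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof} $a)$ If this failed, we could choose pairs $(n_j,m_j)$, with both entries larger
than all the previous ones, and contractions $x_j\in E_{n_jm_j}$ with $p(x_j)\geq j$. The $x_j$
are mutually orthogonal, contrary to Lemma \ref{l hump}.\smallskip

$b)$ Suppose that every $\varphi_n$ is discontinuous. Fix $n>N$ and put
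$$e=\sum_{m=N}^{n-1}e_m,\qquad e'=\sum_{m=N}^{n-1}e_m',\qquad P_n(a)=(1-e')a(1-e)\quad(a\in A).$$
Then $P_n(a)\perp k_m$ for $N\leq m<n$. Moreover,
$$a-P_n(a)=e_n'ae+e'ae_n+(1-e_n')ae+e'a(1-e-e_n).$$
The last two summands are orthogonal to $k_n$, because $k_n^*(1-e_n')=k_n^*e'=0$ and
$ek_n^*=(1-e_n)k_n^*=0$. Hence
$$\varphi_n(a-P_n(a))=\sum_{m=N}^{n-1}\big(\varphi_n(e_n'ae_m)+\varphi_n(e_m'ae_n)\big),$$
which is a continuous function of $a$ by $a)$. So $\varphi_n\circ P_n$ is discontinuous.\smallskip

We can therefore choose inductively $a_n\in P_n(A)$, for $n>N$, with $\|a_n\|\leq2^{-n}$ and
$$|\varphi_n(a_n)|\geq n+\Big|\varphi_n\Big(\sum_{N<m<n}a_m\Big)\Big|.$$
Let $a=\sum_{n>N}a_n$. The tail $\sum_{m>n}a_m$ belongs to $\{k_n\}^\perp$, so it is annihilated by
$\varphi_n$. Thus $p(a)\geq|\varphi_n(a)|\geq n$ for all $n>N$, a contradiction.
\end{proof}

Completeness plays no role in the following proposition. We recall from \cite{BrPe} that
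hereditary C$^*$-subalgebras of an algebra of real rank zero have real rank zero, and that in such
algebras the self-adjoint elements with finite spectrum are dense in the self-adjoint part.

\begin{proposition}\label{p separation} Let $p$ be a norm on a C$^*$-algebra $A$ satisfying
$(L_\alpha)$. Suppose that one of the following holds:
\begin{enumerate}[{\rm $a)$}]
\item $p$ satisfies $(U_\beta)$ for some $\beta<2\alpha$;
\item $A$ has real rank zero.
\end{enumerate}
Then for every non-zero $y\in A$ there is a continuous linear functional $\varphi$ on $A$ with
$|\varphi|\leq p$ and $\varphi(y)\neq0$.
\end{proposition}

\begin{proof} Let $y=v|y|$ be the polar decomposition.\smallskip

Assume first that $A_y$ is finite-dimensional. Then $|y|=\sum_js_jq_j$, where $s_j>0$ and the
$q_j$ are finitely many mutually orthogonal projections which are minimal in $A_y$, hence in $A$.
Put $k=vq_1$ and $q_1'=kk^*$, and let $\varphi$ be given by Lemma \ref{l HB}. Since
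$y-s_1k\perp k$, we have $\varphi(y)=s_1\alpha p(k)\neq0$. Since $(1-q_1')a(1-q_1)\perp k$, we have
$$\varphi(a)=\varphi(aq_1)+\varphi(q_1'a(1-q_1))\qquad(a\in A).$$
The closed ideal generated by the minimal projection $q_1$ is isomorphic to some $K(H)$, and
$aq_1$ and $q_1'a(1-q_1)$ are elements of rank at most one in it. By Lemma \ref{l rank one},
$\varphi$ is continuous.\smallskip

Assume from now on that $A_y$ is infinite-dimensional. Let $C_0(\Omega)$ be a maximal abelian
C$^*$-subalgebra of $A_y$ containing $|y|$. The function $|y|$ vanishes nowhere on $\Omega$. The
space $\Omega$ is infinite. Indeed, if it were finite, its minimal projections would be minimal in
$A_y$ by maximality, and their sum would be a unit for $A_y$, forcing $\dim A_y<\infty$. Choose
pairwise disjoint non-empty open sets $U_n\subset\Omega$. After shrinking them, we may suppose that
there are $t_n>0$ with
\begin{equation}\label{eq oscillation}
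\big|\,|y|-t_n\big|\leq\frac{\alpha}{20}\,t_n\quad\hbox{on }U_n.
\end{equation}
Let $B_n$ be the hereditary C$^*$-subalgebra of $A$ generated by $C_0(U_n)$, let $B_n'=vB_nv^*$,
and let $N$ be given by Lemma \ref{l one continuous} $a)$. Since $vB_n\subseteq E_{nn}$, the norm
$p$ is continuous on $vB_n$ for $n\geq N$. For each such $n$ we shall construct $k_n$, $e_n$ and
$\varphi_n$ as in Lemma \ref{l one continuous} $b)$, with $e_n'=ve_nv^*$ and
$\varphi_n(y)\neq0$. That lemma then finishes the proof.\smallskip

Suppose that $a)$ holds. The formula $q(f)=p(yf)$ defines a continuous norm on $C_0(U_n)$. It
satisfies $(U_\beta)$, because $fg=0$ implies $yf\perp yg$. Let $\gamma\in(0,\infty)$ be the
number associated with $q$ in Lemma \ref{l measure}. As $\beta<2\alpha$, there is $h\in C_c(U_n)$
with $0\leq h\leq1$ and
$$2\alpha\,p(yh)>\beta\gamma.$$
Put $k_n=yh$, choose $e_n\in C_c(U_n)$ with $0\leq e_n\leq1$ and $e_n=1$ on $\supp h$, and let
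$\varphi_n$ be given by Lemma \ref{l HB} for $k_n$. Clearly $e_n'k_n=k_n=k_ne_n$. Let $\nu$ be the
real part of the measure representing $f\mapsto\varphi_n(yf)$ on $C_0(U_n)$, so that
$\int h\,d\nu=\alpha p(yh)$. Since $y(1-e_n)\perp k_n$ and $e_n\geq h$, Lemma \ref{l measure} gives
$$\re\varphi_n(y)=\int e_n\,d\nu\geq\int h\,d\nu^+-\nu^-(U_n)\geq2\alpha\,p(yh)-\beta\gamma>0.$$

Suppose that $b)$ holds, and let
$$\gamma=\sup\{p(ve): e\hbox{ a projection in }B_n\}\in(0,\infty).$$
A positive contraction of $B_n$ with finite spectrum is a convex combination of projections of
$B_n$. By density and continuity, $p(vb)\leq4\gamma\|b\|$ for all $b\in B_n$. Choose a projection
$e_n\in B_n$ with $p(ve_n)>\gamma/2$, put $k_n=ve_n$, and let $\varphi_n$ be given by Lemma
\ref{l HB}. With $d=|y|-t_n1$ we have
$$y=t_nk_n+v\big(de_n+e_nd(1-e_n)\big)+v(1-e_n)|y|(1-e_n).$$
The last summand is orthogonal to $k_n$. The algebra $C_0(U_n)$ contains an approximate unit for
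$B_n$. So, by \eqref{eq oscillation}, the element $de_n+e_nd(1-e_n)$ lies in $B_n$ and has norm at
most $\alpha t_n/10$. Therefore
$$|\varphi_n(y)|\geq\frac{\alpha t_n\gamma}{2}-\frac{4\alpha t_n\gamma}{10}>0,$$
as required.
\end{proof}

\begin{theorem}\label{t main} Let $p$ be a complete norm on a C$^*$-algebra $A$ satisfying
$(L_\alpha)$. If $p$ also satisfies $(U_\beta)$ for some $\beta<2\alpha$, or if $A$ has real rank
zero, then $p$ is equivalent to the C$^*$-norm. In particular, every complete $M$-norm on a
C$^*$-algebra is equivalent to the C$^*$-norm.
\end{theorem}

\begin{proof} Suppose that $\|x_j\|\to0$ and $p(x_j-y)\to0$. Every continuous functional $\varphi$
with $|\varphi|\leq p$ satisfies $\varphi(y)=\lim_j\varphi(x_j)=0$, so $y=0$ by Proposition
\ref{p separation}. The identity map from $A$ onto the Banach space $(A,p)$ thus has closed graph.
The closed graph and open mapping theorems show that it is an isomorphism.
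\end{proof}

\begin{corollary}\label{c maps} Let $T$ be an injective linear map with closed range from a
C$^*$-algebra into a Banach space. Suppose that, for some $0<\beta<2\alpha$ and all $a\perp b$,
$$\alpha\max\{\|T(a)\|,\|T(b)\|\}\leq\|T(a)+T(b)\|\leq\beta\max\{\|T(a)\|,\|T(b)\|\}.$$
Then $T$ is continuous.$\hfill\Box$
\end{corollary}

The freedom in the constants shows that automatic continuity does not depend on orthogonality
being preserved exactly.

\begin{corollary}\label{c approximate} Let $T:A\to B$ be an injective linear map with closed range
between C$^*$-algebras, and let $0\leq\varepsilon\leq\frac3{10}$. Suppose that
$$\max\{\|T(a)T(b)^*\|,\|T(b)^*T(a)\|\}\leq\varepsilon\,\|T(a)\|\,\|T(b)\|$$
whenever $a\perp b$. Then $T$ is continuous.
\end{corollary}

\begin{proof} Let $a\perp b$, $x=T(a)$ and $y=T(b)$, and assume that $r=\|x\|\geq\|y\|$. On the
one hand, $r\|x+y\|\geq\|x^*(x+y)\|\geq(1-\varepsilon)r^2$. On the other hand,
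$$\|x+y\|^2\leq\|x^*x+y^*y\|+2\varepsilon r^2=
\left\|\begin{pmatrix}xx^*&xy^*\\yx^*&yy^*\end{pmatrix}\right\|+2\varepsilon r^2
\leq(1+3\varepsilon)r^2.$$
Since $\sqrt{1+3\varepsilon}<2(1-\varepsilon)$, Corollary \ref{c maps} applies.
\end{proof}

The case $\varepsilon=0$ includes the surjections considered in \cite{BGP}, with no restriction on
the algebras.\smallskip

We now show that Theorem \ref{t main} fails for $\alpha=1$ and $\beta=2$. The example combines a
discontinuous functional of the kind constructed in \cite{Jar} with the diameter seminorm, whose
linear preservers were studied in \cite{GyMo}.

\begin{proposition}\label{p counterexample} Let $K$ be a connected compact Hausdorff space with
more than one point. Then $C(K)$ admits a complete semi-$M$-norm which is not equivalent to the
supremum norm.
\end{proposition}

\begin{proof} Choose $u\in C(K)$ with range $[0,1]$, points $x_n$ with $u(x_n)=1/n$, and a free
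ultrafilter $\UU$ on $\NN$. Let
$$P=\big\{f\in C(K):\{n:f(x_n)=0\}\in\UU\big\}.$$
This is a linear subspace, and $fg=0$ implies that $f\in P$ or $g\in P$. A non-zero polynomial has
finitely many zeros, so $1,u,u^2,\ldots$ are linearly independent modulo $P$. Hence there is a
linear functional $\varphi$ vanishing on $P$ with $\varphi(u^j)=2^j$ for all $j\geq0$. Define
$$p(f)=\max\{\diam f(K),\,|\varphi(f)|\}\qquad(f\in C(K)).$$
The diameter induces on $C(K)/\CC1$ a norm equivalent to the quotient norm. Since $\varphi(1)=1$,
the map $f\mapsto(f+\CC1,\varphi(f))$ is a linear bijection of $C(K)$ onto $(C(K)/\CC1)\oplus\CC$.
So $p$ is a complete norm. It is discontinuous, as $p(u^j)\geq2^j$.\smallskip

Let $f$ and $g$ be non-zero with $fg=0$. The open sets $\{f\neq0\}$ and $\{g\neq0\}$ are disjoint
and non-empty, so they do not cover $K$. Thus $f+g$ takes the value $0$, and
$f(K)\subseteq(f+g)(K)$. One of $\varphi(f)$ and $\varphi(g)$ is zero, so
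$|\varphi(f)|\leq|\varphi(f+g)|$. Hence $p(f)\leq p(f+g)$.
\end{proof}

\begin{remark}\label{r complete}{\rm With the same functional,
$f\mapsto\max\{\|f\|,|\varphi(f)|\}$ is a discontinuous $M$-norm. Completeness therefore cannot be
omitted from Theorem \ref{t main}. We do not determine the exact class of C$^*$-algebras on which
all complete semi-$M$-norms are continuous.}
\end{remark}

\section{The structure of continuous $M$-seminorms}

If $J$ is a closed ideal of $A$, the quotient seminorm $x\mapsto\|x+J\|$ is an $M$-seminorm.
Positive multiples and pointwise finite suprema of $M$-seminorms are again $M$-seminorms. We shall
see that these operations produce all the continuous examples.\smallskip

Let $p$ be a continuous $M$-seminorm on $A$. For $x=v|x|\in A$ and $t>0$, put
$$m(x)=\sup\big\{p(vg(|x|)):g\in C_c((0,\infty)),\ 0\leq g\leq1\big\},\qquad x_t=v(|x|-t)_+.$$
Note that $m(x_t)$ is given by the same supremum over $g\in C_c((t,\infty))$. These numbers
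determine $p$.

\begin{lemma}\label{l one variable} For every $x\in A$ we have $p(x)=\sup_{t>0}\,t\,m(x_t)$.
\end{lemma}

\begin{proof} Let $\Sigma$ be the spectrum of $|x|$ with $0$ removed. A functional $\varphi$ with
$|\varphi|\leq p$ determines a measure $\mu$ on $\Sigma$ by $\varphi(vf(|x|))=\int f\,d\mu$, for
$f\in C_0(\Sigma)$.\smallskip

Choose first $\varphi$ with $\varphi(x)=p(x)$. Given $\delta>0$, take
$0<t_0<t_1<\dots<t_r$, none of them an atom of $|\mu|$, with $t_0\leq\delta$,
$t_j-t_{j-1}\leq\delta$ and $t_r>\|x\|$. Approximating the indicator function of $(t_{j-1},t_j)$ in
$L^1(|\mu|)$, we find $g_j\in C_c((t_{j-1},t_j))$ with $0\leq g_j\leq1$ such that
$z=\sum_jt_{j-1}vg_j(|x|)$ satisfies $|\varphi(x-z)|\leq\delta\|\mu\|+\delta$. The summands of $z$
are mutually orthogonal, so
$$|\varphi(z)|\leq p(z)=\max_jt_{j-1}\,p(vg_j(|x|))\leq\sup_{t>0}t\,m(x_t).$$
Letting $\delta\to0$ gives one inequality.\smallskip

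For the other, fix $0<t<\|x\|$ and $\delta>0$, and write $\gamma=m(x_t)$. Choose
$g\in C_c((t,\infty))$ with $0\leq g\leq1$ and $p(vg(|x|))>\gamma-\delta$. Let now $\varphi$ be
given by Lemma \ref{l HB} for $k=vg(|x|)$ and $\alpha=1$. Its measure $\mu$ is concentrated on
$\supp g$, hence on $U=\Sigma\cap(t,\infty)$. For $\nu=\re\mu$ we have $\nu^+(U)\geq\gamma-\delta$,
and Lemma \ref{l measure} with $\beta=1$ gives $\nu^-(U)\leq\delta$. Thus
$$p(x)\geq\re\varphi(x)=\int_U\tau\,d\nu(\tau)\geq t(\gamma-\delta)-\|x\|\delta.$$
Let $\delta\to0$.
\end{proof}

It remains to show that $m(x)$ depends only on the closed ideal generated by $x$. We begin with
the states at which an $M$-seminorm is as large as possible.

\begin{lemma}\label{l states} Let $p$ be an $M$-seminorm on $A$ with $p\leq\|\cdot\|$. Let $\psi$
be a state with $|\psi|\leq p$, and let $\pi$ be its GNS representation. Then $|\rho|\leq p$ for
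every state $\rho$ which vanishes on $\ker\pi$.
\end{lemma}

\begin{proof} The set $F$ of positive functionals $\varphi$ with $|\varphi|\leq p$ is convex and
weak$^*$ compact, and it contains $0$. For self-adjoint $h\in A$ put
$\sigma(h)=\max\{\varphi(h):\varphi\in F\}$. Then $\sigma(h)\geq0$ and
$|\sigma(h)-\sigma(h')|\leq\|h-h'\|$. Let $\mu_h$ be the spectral measure of $\pi(h)$ at the cyclic
vector $\xi$. We claim that
\begin{equation}\label{eq support}
\sigma(h)\geq t\quad\hbox{whenever }t>0\hbox{ and }t\in\supp\mu_h.
\end{equation}

Let $V$ be a bounded open interval containing $t$, with $\overline V\subset(0,\infty)$, whose
endpoints are not atoms of $\mu_h$. Put
$$\lambda=\sup\{p(g(h)):g\in C_c(V),\ 0\leq g\leq1\}\leq1.$$
Suppose that $\lambda<1$, and choose $\kappa>1$ with $\kappa\lambda\leq1$. Let $g$ be as above, and
let $G\in C_c((0,\infty))$ satisfy $0\leq G\leq1$ and $G=1$ on $\overline V$. If $(u_i)$ is an
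approximate unit of positive contractions, then $r_i=(1-G(h))u_i(1-G(h))$ is a contraction
orthogonal to $g(h)$. Hence $\psi(\kappa g(h)+r_i)\leq p(\kappa g(h)+r_i)\leq1$, and in the limit
$$\kappa\int g\,d\mu_h+\int(1-G)^2\,d\mu_h\leq1.$$
Letting $g$ and $G$ tend to the indicator functions of $V$ and $\overline V$, we get
$\kappa\mu_h(V)+1-\mu_h(V)\leq1$. This is impossible, as $\mu_h(V)>0$. So $\lambda=1$.\smallskip

Take such intervals $V_j$ shrinking to $t$, functions $g_j\in C_c(V_j)$ with $0\leq g_j\leq1$, and
functionals $\varphi_j$ with $|\varphi_j|\leq p$ and $\varphi_j(g_j(h))>1-1/j$. Let $\varphi$ be a
weak$^*$ cluster point of $(\varphi_j)$, so that $|\varphi|\leq p$. Let $G\in C_c((0,\infty))$ be
any function with $0\leq G\leq1$ which equals $1$ near $t$. For large $j$ and $|\omega|=1$, the
function $g_j+\omega(G-g_j)$ is bounded by $1$. It follows that
$$|\varphi_j(G(h)-g_j(h))|\leq1-\varphi_j(g_j(h))<1/j,$$
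and hence $\varphi(G(h))=1$. By (F3), $\varphi$ is a state. As $G$ was arbitrary, $\varphi(h)=t$.
This proves \eqref{eq support}.\smallskip

Now let $t>0$ be such that the spectral projection $Q$ of $\pi(h)$ for $(t,\infty)$ is non-zero.
Since $\xi$ is cyclic, $Q\pi(a)\xi\neq0$ for some self-adjoint $a\in A$. Therefore
$Qe^{is\pi(a)}\xi\neq0$ for arbitrarily small real $s$. For these $s$, the element
$h_s=e^{-isa}he^{isa}$ satisfies $\mu_{h_s}((t,\infty))>0$, so $\sigma(h_s)\geq t$ by
\eqref{eq support}. Letting $s\to0$ gives $\sigma(h)\geq t$.\smallskip

Thus $\sigma(h)\geq\|\pi(h)_+\|\geq\rho(h)$ for every self-adjoint $h$ and every state $\rho$
vanishing on $\ker\pi$. By the Hahn--Banach separation theorem, $\rho\in F$.
\end{proof}

\begin{lemma}\label{l representation} Let $p$ be an $M$-seminorm on $A$ with $p\leq\|\cdot\|$, and
suppose that $p(b)=1$ for some positive contraction $b$. Then there is an irreducible
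representation $\pi$ of $A$ such that $\|\pi(x)\|\leq p(x)$ for all $x\in A$.
\end{lemma}

\begin{proof} Choose a functional $\psi$ with $|\psi|\leq p$ and $\psi(b)=1$. It is a state by
(F3). Let $\pi$ be an irreducible representation of $A$ which vanishes on the kernel of the GNS
representation of $\psi$. By Lemma \ref{l states}, all vector states of $\pi$ are dominated by
$p$.\smallskip

Let $\xi$ and $\eta$ be unit vectors, and let $H_0$ be their span. By (F4), there is a unitary
$u=e^{ih}$ in $A+\CC1$ such that $\pi(u)$ leaves $H_0$ invariant and $\pi(u)\xi=\eta$. Let
$\zeta\in H_0$ be a unit eigenvector of $\pi(u)$. The formula $p_u(y)=p(uy)$ defines an
$M$-seminorm with $p_u\leq\|\cdot\|$, and
$$|\langle\pi(y)\zeta,\zeta\rangle|=|\langle\pi(uy)\zeta,\zeta\rangle|\leq p_u(y)\qquad(y\in A).$$
The GNS representation of this vector state is $\pi$. Lemma \ref{l states}, applied to $p_u$,
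gives $|\langle\pi(y)\xi,\xi\rangle|\leq p(uy)$ for all $y$. Taking $y=u^*x$ we obtain
$|\langle\pi(x)\xi,\eta\rangle|\leq p(x)$.
\end{proof}

In general $p$ does not attain its supremum on the unit ball. We get around this with an
ultrapower.

\begin{proposition}\label{p ideal} Let $p$ be a continuous $M$-seminorm on $A$, let $s>0$, and let
$I$ be the closed ideal generated by a set of elements $x$ satisfying $m(x)\leq s$. Then
$p(z)\leq s\|z\|$ for all $z\in I$.
\end{proposition}

\begin{proof} Suppose not. By continuity, $p(z)>s\|z\|$ for some finite sum $z=\sum_jb_jx_ja_j$
with $m(x_j)\leq s$ and $a_j,b_j\in A$. Let $Y$ be the finite set formed by the elements $x_j$,
$x_j^*$, $x_ja_j$ and $x_j^*b_j^*$, and put
$$d=\sum_{y\in Y}y^*y,\qquad D=\overline{dAd}.$$
If $w\in Y$ or $w=b_jx_ja_j$, then $w^*w$ and $ww^*$ are dominated by multiples of $d$. Hence $D$
contains $Y$ and $z$. After rescaling $p$ and $s$, we may suppose that the supremum of $p$ on the
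unit ball of $D$ is $1$, and then $s<1$.\smallskip

For each $n$ choose $w\in D$ with $\|w\|<1$ and $p(w)>1-1/n$, and a positive contraction
$c_n\in D$ with $p(wc_n)>1-1/n$. By (F2) there is a unitary $u_n\in D+\CC1$ such that
$p(u_nc_n)>1-1/n$. Fix a free ultrafilter $\UU$ on $\NN$, and let $D_\UU$ be the corresponding
C$^*$-ultrapower of $D$. We write $[z_n]$ for the class of a bounded sequence, and define
$$\widetilde p([z_n])=\lim_\UU p(u_nz_n).$$
This is a seminorm on $D_\UU$ with $\widetilde p\leq\|\cdot\|$ and $\widetilde p([c_n])=1$.\smallskip

It is an $M$-seminorm, because orthogonal pairs in $D_\UU$ lift to orthogonal pairs of sequences.
To see this, let $a\perp b$ in $D_\UU$, and write $a=|a^*|^{1/4}a_0|a|^{1/4}$ and
$b=|b^*|^{1/4}b_0|b|^{1/4}$ with $a_0,b_0\in D_\UU$. An orthogonal pair of positive elements is
lifted by taking the positive and negative parts of a self-adjoint lift of its difference. Do this
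for $(|a|^{1/4},|b|^{1/4})$ and for $(|a^*|^{1/4},|b^*|^{1/4})$, and lift $a_0$ and $b_0$
arbitrarily.\smallskip

Let $\pi$ be the irreducible representation of $D_\UU$ which Lemma \ref{l representation} provides
for $\widetilde p$. The elements $[z_n]$ and $[u_n^*z_n]$ have the same modulus, so
\begin{equation}\label{eq ultrapower}
\|\pi([z_n])\|=\|\pi([u_n^*z_n])\|\leq\lim_\UU p(z_n)\qquad([z_n]\in D_\UU).
\end{equation}
We shall reach a contradiction by showing that $\pi=0$.\smallskip

Let $x=v|x|$ be one of the $x_j$. Let $g_n\in C_c((0,\infty))$ with $0\leq g_n\leq1$, and put
$w=[vg_n(|x|)]\in D_\UU$. Suppose that $\pi(w)\neq0$. Choose a continuous $f:[0,1]\to[0,1]$ with
$f(0)=0$ and $f(\|\pi(w)\|)=1$. The element $w'=[v(f\circ g_n)(|x|)]$ has modulus $f(|w|)$, so
$\|\pi(w')\|=1$. But \eqref{eq ultrapower} gives $\|\pi(w')\|\leq m(x)<1$. Hence $\pi(w)=0$, and
$\pi$ annihilates
$$w^*w=[g_n(|x|)^2]\quad\hbox{and}\quad ww^*=[g_n(|x^*|)^2].$$
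If $(y_n)$ is a bounded sequence in $D\cap\overline{xA}$, we can choose the $g_n$ so that
$\|g_n(|x^*|)^2y_n-y_n\|\leq1/n$. Therefore $\pi([y_n])=0$. The same holds for bounded sequences
in $D\cap\overline{x^*A}$.\smallskip

Finally, let $[z_n]\in D_\UU$. Choose $\delta_n>0$ with
$\|z_nd(d+\delta_n)^{-1}-z_n\|\leq1/n$. For $y\in Y$, the elements $y_n=y(d+\delta_n)^{-1/2}$ are
contractions in $D$, and they all lie in the same right ideal $\overline{x_jA}$ or
$\overline{x_j^*A}$. So $\pi([y_n])=0$. Since $d(d+\delta_n)^{-1}=\sum_{y\in Y}y_n^*y_n$, we
conclude that $\pi([z_n])=0$.
\end{proof}

\begin{theorem}\label{t structure} For a seminorm $p$ on a C$^*$-algebra $A$, the following
assertions are equivalent.
\begin{enumerate}[{\rm $a)$}]
\item $p$ is a continuous $M$-seminorm.
\item There is an increasing family $(J_s)_{s>0}$ of closed ideals of $A$, with $J_s=A$ for large
$s$, such that
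\begin{equation}\label{eq formula}
p(x)=\sup_{s>0}\ s\,\|x+J_s\|\qquad(x\in A).
\end{equation}
\end{enumerate}
One may take for $J_s$ the largest closed ideal on which $p\leq s\|\cdot\|$.
\end{theorem}

\begin{proof} We have already observed that $b)$ implies $a)$. Assume $a)$, and let $J_s$ be the
closed ideal generated by $\{x:m(x)\leq s\}$. Proposition \ref{p ideal} gives $p\leq s\|\cdot\|$
on $J_s$. If $x$ belongs to a closed ideal on which $p\leq s\|\cdot\|$, then so does $vg(|x|)$ for
each $g\in C_c((0,\infty))$, whence $m(x)\leq s$. Thus $J_s=\{x:m(x)\leq s\}$, and $J_s$ is the
largest such ideal. The family is increasing, and $J_s=A$ for large $s$.\smallskip

For $s,t>0$ we now have
$$m(x_t)>s\ \Longleftrightarrow\ (|x|-t)_+\notin J_s\ \Longleftrightarrow\ \|x+J_s\|>t.$$
Together with Lemma \ref{l one variable}, this gives \eqref{eq formula}.
\end{proof}

\begin{corollary}\label{c complete} The complete $M$-norms on a C$^*$-algebra $A$ are precisely
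the norms \eqref{eq formula}, where $(J_s)$ is an increasing family of closed ideals with
$J_s=\{0\}$ for small $s$ and $J_s=A$ for large $s$. In particular, every complete $M$-norm
satisfies
$$p(x^*)=p(x)\quad\hbox{and}\quad p(axb)\leq\|a\|\,p(x)\,\|b\|\qquad(a,b,x\in A),$$
and it is a multiple of the C$^*$-norm if $A$ is simple.
\end{corollary}

\begin{proof} Such a family clearly defines an $M$-norm equivalent to the C$^*$-norm. Conversely,
a complete $M$-norm $p$ is continuous and satisfies $p\geq c\|\cdot\|$ for some $c>0$, by Theorem
\ref{t main}. The ideals provided by Theorem \ref{t structure} are then zero for $s<c$. The
remaining assertions follow from \eqref{eq formula}.
\end{proof}

\section{C$^*$-algebras without characters}

The discontinuous $M$-norm in Remark \ref{r complete} lives on an abelian algebra. In the opposite
direction, it is shown in \cite{BGP} that all orthogonality preserving linear maps on a unital
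C$^*$-algebra spanned by its projections are continuous. We now obtain the same conclusion for
$M$-seminorms on unital algebras which have no characters, and which may have no non-trivial
projections. Elements of square zero take the place of projections, as they do in the study of Lie
ideals \cite{Rob} and of zero products \cite{GaTh}.

\begin{lemma}\label{l square zero} Let $p$ be an $M$-seminorm on $A$, not necessarily continuous,
and let $z\in A$ satisfy $z^2=0$. The following statements hold.
\begin{enumerate}[{\rm $a)$}]
\item $p(z)=p(|z|)$.
\item $p$ is continuous on $A_z$.
\item If $k=g(|z|)$ with $g\in C_c((0,\infty))$, then $a\mapsto p(ak)$ is continuous on $A$.
\end{enumerate}
\end{lemma}

\begin{proof} $a)$ Write $z=v|z|$, and put $v_1=v^*v$ and $v_2=v$. Since $z^2=0$, we have
$v_i^*v_j=\delta_{ij}v_1$. It follows that the linear map
$$\Phi:M_2(\CC)\to A,\qquad\Phi((\lambda_{ij}))=\sum_{i,j}\lambda_{ij}\,v_i|z|v_j^*,$$
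preserves orthogonality. So $p\circ\Phi$ is an $M$-seminorm on the simple finite-dimensional
algebra $M_2(\CC)$. By Theorem \ref{t structure} it is a multiple of the operator norm. As $|z|$
and $z$ are the images of two matrix units, $p(z)=p(|z|)$.\smallskip

$b)$ Let $b\in A_z$ be positive, and let $u$ be a unitary in $A_z+\CC1$. The element $vub$ has
square zero and modulus $b$, so $p(vub)=p(b)$ by $a)$. From (F2) we deduce that
\begin{equation}\label{eq module}
p(vab)\leq\|a\|\,p(b)\qquad(a\in A_z).
\end{equation}
Suppose that there were contractions $x_n\in A_z$ with $p(vx_n)\geq4^n$ for $n\geq1$. Put
$d=\sum_n4^{-n}x_n^*x_n$. By (F1), $2^{-n}x_n=a_nd^{1/4}$ with contractions $a_n\in A_z$. Then
\eqref{eq module} gives $2^n\leq p(d^{1/4})$ for all $n$, which is absurd. So $x\mapsto p(vx)$ is
bounded on the unit ball of $A_z$. Since $p(b)=p(vb)$ for positive $b\in A_z$, there is $C$ such
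that $p\leq C\|\cdot\|$ on $A_z$.\smallskip

$c)$ Choose a positive contraction $e\in A_z$ with $ek=k=ke$. For $a\in A$, the element $eak$
belongs to $A_z$. The element $(1-e)ak$ has square zero, and its modulus belongs to $A_z$. By $a)$
and $b)$,
$$p(ak)\leq p(eak)+p\big(|(1-e)ak|\big)\leq2C\|a\|\,\|k\|.\qedhere$$
\end{proof}

\begin{theorem}\label{t no characters} Let $A$ be a unital C$^*$-algebra without characters. Then
every $M$-seminorm on $A$ is continuous, and hence has the form \eqref{eq formula}.
\end{theorem}

\begin{proof} Let $p$ be an $M$-seminorm. The set
$$L=\{x\in A: a\mapsto p(ax)\hbox{ is continuous on }A\}$$
is a left ideal. By Lemma \ref{l square zero} it contains the set $S$ of all elements $g(|z|)$
with $z^2=0$ and $g\in C_c((0,\infty))$. This set is invariant under unitary conjugation, and $A$
is spanned by its unitaries. The identity $aku=au(u^*ku)$ therefore shows that $L$ contains the
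algebraic two-sided ideal generated by $S$. It suffices to prove that this ideal contains
$1$.\smallskip

Otherwise $S$ is contained in a maximal ideal $J$, which is closed. The simple C$^*$-algebra $A/J$
is not one-dimensional. So there is a self-adjoint $h\in A$ with $h_+\notin J$ and $h_-\notin J$.
By simplicity, $z=h_+ah_-\notin J$ for some $a\in A$. Then $z^2=0$, and $g(|z|)\notin J$ for a
suitable $g\in C_c((0,\infty))$, a contradiction.
\end{proof}

\begin{remark}\label{r examples}{\rm The theorem applies to properly infinite unital
C$^*$-algebras and to von Neumann algebras of type II$_1$, whose orthogonality preserving maps are
treated in \cite{BGP}. For instance, if $H$ is a separable infinite-dimensional Hilbert space, the
$M$-norms on $B(H)$ are exactly the norms
$$x\mapsto\max\{s\|x\|,\ t\|x+K(H)\|\}\qquad(0<s\leq t).$$}
\end{remark}

For simple unital algebras, the orthogonality relation and the $M$-identity determine the
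C$^*$-norm up to a scalar, with no further assumption.

\begin{corollary}\label{c simple} Let $p$ be a seminorm on a simple unital C$^*$-algebra such that
$p(a+b)=\max\{p(a),p(b)\}$ whenever $a\perp b$. Then $p(x)=p(1)\|x\|$ for every $x$.
\end{corollary}

\begin{proof} This is trivial for the algebra $\CC$. Any other simple unital C$^*$-algebra has no
characters, so Theorem \ref{t no characters} applies, and each ideal $J_s$ in \eqref{eq formula}
is either zero or the whole algebra.
\end{proof}

\end{document}
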